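\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\def\ra{\rightarrow}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\Bl{\mathrm{Bl}}
\def\Gr{\mathrm{Gr}}
\def\NS{\mathrm{NS}}
\def\Prym{\mathrm{Prym}}
\def\IJ{\mathrm{IJ}}

\title[On minimal classes]{On minimal classes of Fano threefolds and del Pezzo fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The criterion of Clemens and Griffiths \cite{CG} has a stable counterpart,
due to Voisin \cite[Th.~4.1]{VoisinJEMS}. Let $X$ be a smooth projective
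rationally connected threefold, with intermediate Jacobian $(\IJ(X),\theta)$
of dimension $g$. If $X$ is stably rational, or merely has an integral
decomposition of the diagonal, then the \emph{minimal class}
$\theta^{g-1}/(g-1)!$ is algebraic.

Hassett and Tschinkel \cite{HT} proved stable irrationality for very general
non-rational Fano threefolds not birational to cubics. They specialize to
varieties with non-trivial Brauer group, which leaves the minimal class
undecided. For cubics, Engel, de Gaay Fortman, and Schreieder \cite{EGFS}
showed that Voisin's condition fails. We show that it fails in every
non-rational family.

\begin{theo}\label{theo:main}
Let $X$ be a very general member of one of the seventeen non-rational families
of smooth complex Fano threefolds. Then no odd multiple of the minimal class
of $\IJ(X)$ is algebraic.
\end{theo}

Thus the intermediate Jacobian alone decides stable rationality for very
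general Fano threefolds, even after forgetting its polarization.

\begin{coro}\label{coro:main}
For a very general member $X$ of any family of smooth complex Fano threefolds,
the following are equivalent:
\begin{enumerate}
\item $X$ is rational;
\item $X$ is stably rational;
\item the integral Hodge conjecture holds for one-cycles on $\IJ(X)$;
\item $\IJ(X)$ is a direct factor of a product of Jacobians of curves.
\end{enumerate}
\end{coro}

The equivalence of (1) and (2) is the combined result of \cite{HT,EGFS}; the
new assertion is that (3) and (4) imply (1). Theorem~\ref{theo:prym} below
gives the analogue of Theorem~\ref{theo:main} for Prym varieties of plane
curves and for quartic del Pezzo fibrations.

The proof uses one geometric observation. Apart from a few families that
reduce birationally to others, each non-rational family has a degenerate
member containing an \emph{affine} cubic threefold as an open subset. This
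member may be reducible, non-normal, or non-reduced. Nevertheless, the
intermediate Jacobian of the cubic splits off the limit over $\bZ$, because
its intersection form is unimodular. An isogeny would not suffice here.

Degenerating intermediate Jacobians to prove irrationality is classical; see
\cite{Beau77} and the recent account \cite{Zhang}. Lange and Schreieder
\cite{LS} use affine open subsets of special fibers to study decompositions of
the diagonal. The link between minimal classes and direct factors of Jacobians
comes from \cite{BdGF,VoisinAJ}. Our one deep input is the theorem of
\cite{EGFS} on cubics.

We do not resolve the main remaining questions: stable rationality of very
general cubics of dimension at least four, and the determination of the stably
rational members of a given family. Such members exist among cubic threefolds
\cite{TZ}. Section~\ref{sect:special} shows that Voisin's obstruction also
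vanishes for a smooth quartic threefold and for conic bundles with
discriminants of arbitrarily large degree.

\section{Organization of the cases}
\label{sect:org}

A property holds for the very general member of an irreducible family if it
holds outside countably many proper closed subvarieties. By the classification
\cite[Ch.~12]{IP}, there are seventeen families of Fano threefolds whose
general member is not rational. We use the Mori--Mukai numbering and write
$d=-K^3$.

\begin{itemize}
\item Picard rank one and index one, with $d=2,4,6,8,10,14$
(\S\ref{sect:one}).
\item Picard rank one and index two: sextics $V_1\subset\bP(1,1,1,2,3)$,
quartic double solids $V_2$, and cubics $V_3$ (\S\ref{sect:two}).
\item The conic bundles 2-2, 2-6, 2-8, and 3-1 (\S\ref{sect:higher}).
\item The families 2-1, 2-3, 2-5, and 2-11, obtained by blowing up a curve on
$V_1$, $V_2$, $V_3$, and $V_3$, respectively (\S\ref{sect:higher}).
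\end{itemize}

The first thirteen are described in \cite[\S2]{HT}. All cases will be reduced
to the following statement.

\begin{theo}[\cite{EGFS}]\label{theo:EGFS}
If $Y$ is a very general complex cubic threefold then the class of every curve
in $\IJ(Y)$ is an even multiple of the minimal class.
\end{theo}

\section{Direct factors of Jacobians}
\label{sect:factors}

Let $A$ be an abelian variety over an algebraically closed field of
characteristic zero. We call $A$ an \emph{odd retract} if there are a smooth
projective curve $C$, possibly disconnected, and homomorphisms
$$
A\stackrel{i}{\ra}J(C)\stackrel{p}{\ra}A
$$
whose composition is multiplication by an odd integer $m$.

A product is an odd retract if and only if each factor is. The property is
unchanged by extension of the algebraically closed ground field, as one sees
by spreading out and specializing $C$, $i$, and $p$.

Blowing up a point or a smooth curve on a threefold changes its intermediate
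Jacobian at most by a Jacobian factor \cite{CG}. By weak factorization, whether
$\IJ(X)$ is an odd retract is therefore a birational invariant of smooth
projective rationally connected threefolds.

The next lemma is the version at the prime $2$ of a known equivalence
\cite{BdGF,VoisinAJ}.

\begin{lemm}\label{lemm:minimal}
A principally polarized complex abelian variety is an odd retract if and only
if some odd multiple of its minimal class is algebraic.
\end{lemm}

\begin{proof}
Let $\gamma\in H_2(A,\bZ)$ be the minimal class. Suppose that
$m\gamma=\sum n_j(f_j)_*[C_j]$ for morphisms $f_j:C_j\ra A$ from smooth curves.
Let $p_j:J(C_j)\ra A$ be the induced homomorphism and $i_j:A\ra J(C_j)$ its
dual. View $H_2(A,\bZ)$ as the group of skew maps
$H^1(A,\bZ)\ra H_1(A,\bZ)$. Then $\gamma$ is the inverse of the polarization,
and our relation becomes $\sum n_jp_ji_j=m$.

Conversely, suppose that $pi=m$. The integral Hodge conjecture for one-cycles
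holds on products of Jacobians \cite[Th.~1.2]{BdGF}. Hence $i_*\gamma$ is
algebraic, and so is $p_*i_*\gamma=m^2\gamma$.
\end{proof}

Suppose an abelian variety over a discretely valued field has semistable
reduction. The identity component of the special fiber of its N\'eron model is
then an extension of an abelian variety, the \emph{abelian part}, by a torus.

\begin{lemm}\label{lemm:special}
Let $A$ have semistable reduction over a discretely valued field $K$ of residue
characteristic zero, with abelian part $B$. If $A$ is geometrically an odd
retract then so is $B$.
\end{lemm}

\begin{proof}
After a finite extension of $K$, the data $C,i,p$ are defined over $K$ and $C$
has a semistable model with special fiber $C_0$. This does not change $B$
geometrically. The homomorphisms $i$ and $p$ extend to N\'eron models and
induce homomorphisms of abelian parts, with composition $m$. The abelian part
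of $J(C)$ is the Jacobian of the normalization of $C_0$ \cite[Ch.~9]{BLR}.
\end{proof}

\begin{coro}\label{coro:onefiber}
Let $\cA\ra T$ be an abelian scheme over an irreducible complex variety. If one
geometric fiber is not an odd retract then the very general fiber is not.
\end{coro}

\begin{proof}
Choose a model $T_0$ of the family over a countable algebraically closed field.
Very general complex points lie over the generic point of $T_0$. If the fiber
at one of them is an odd retract then so is the geometric generic fiber over
$T_0$. Every other point of $T_0$ is the center of a discrete valuation of its
function field. Lemma~\ref{lemm:special} shows that all geometric fibers are
odd retracts.
\end{proof}

\section{Degenerations containing an affine cubic}
\label{sect:affine}

The following proposition makes no assumption on the special fiber outside the
open set $U$.

\begin{prop}\label{prop:open}
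Let $T$ be a smooth complex curve, $0\in T$, and $\pi:\cX\ra T$ a projective
morphism. Assume that over $T\setminus\{0\}$ it is a smooth family of
rationally connected threefolds. Let $Y$ be a smooth projective rationally
connected threefold and $U\subset Y$ a dense open subset such that
\begin{itemize}
\item $H^3(Y\setminus U,\bZ)=0$;
\item $U$ is isomorphic to an open subset of $X_0$ along which $\pi$ is smooth.
\end{itemize}
Then, after a finite base change giving semistable reduction, $\IJ(Y)$ is a
direct factor of the abelian part at $0$ of the family $\IJ(X_t)$. In
particular, if $\IJ(Y)$ is not an odd retract then neither is $\IJ(X_t)$ for
very general $t$.
\end{prop}

\begin{proof}
We may discard vertical components of $\cX$. The hypotheses survive finite base
change, so we may also assume that the local monodromy is unipotent.

Let $\Lambda$ be $H^3(X_t,\bZ)$ modulo torsion, with its limit mixed Hodge
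structure. Since $h^{3,0}(X_t)=0$, the logarithm $N$ of the monodromy satisfies
$N^2=0$. The weight filtration is given by the saturated sublattices
$$
W_2=\Lambda\cap N\Lambda_{\bQ}\ \subset\ W_3=\ker N\ \subset\ \Lambda.
$$
The intersection form descends to $W_3/W_2$. Up to a Tate twist, this integral
Hodge structure is $H_1(B,\bZ)$, where $B$ is the abelian part
\cite[Exp.~IX]{SGA7}, \cite[\S10]{Deligne}.

Put $Z=Y\setminus U$ and consider the exact sequence of mixed Hodge structures
$$
H^2(Z,\bZ)\ra H^3_c(U,\bZ)\stackrel{a}{\ra}H^3(Y,\bZ)\ra H^3(Z,\bZ)=0.
$$
The group $H^3_c(U)$ has weights at most three. As $Z$ is proper, $\ker a$ has
weights at most two \cite{Deligne}.

Extension by zero, followed by specialization, gives a second map
$$
b:H^3_c(U,\bZ)\ra H^3(X_0,\bZ)\ra\Lambda.
$$
This too is a morphism of mixed Hodge structures. Indeed, after further base
change there is a semistable model dominating $\cX$, and specialization
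factors through the cohomology of its special fiber \cite{Steenbrink}.

We claim that, for $x,y\in H^3_c(U,\bZ)$,
\begin{equation}\label{eq:isometry}
\langle bx,by\rangle=\int_U x\cup y=\langle ax,ay\rangle.
\end{equation}
The second equality is clear. For the first, choose a relatively compact open
subset $\Omega\subset U$, in the classical topology, such that $x$ and $y$ come
from $H^3_c(\Omega,\bZ)$. Since $\pi$ is a submersion along $U$, lifting a
vector field from $T$ gives an orientation-preserving open embedding
$\Omega\hookrightarrow X_t$ for $t$ near $0$. The classes $bx$ and $by$ are the
extensions by zero along this embedding, which proves the claim.

By the weight bounds, $b$ takes values in $W_3$. It sends into $W_2$ every
class whose image under $a$ is torsion. Since $a$ is surjective, $b$ induces a
morphism of integral Hodge structures
$$
\phi:H^3(Y,\bZ)/\mathrm{torsion}\ra W_3/W_2,
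$$
which preserves intersection forms by \eqref{eq:isometry}. The form on the
source is unimodular. Thus the rule
$$
\langle\psi v,y\rangle=\langle v,\phi y\rangle
$$
defines a morphism $\psi$ of \emph{integral} Hodge structures in the opposite
direction, and $\psi\phi=1$. Hence $\IJ(Y)$ is a direct factor of $B$. The last
assertion follows from Lemma~\ref{lemm:special} and
Corollary~\ref{coro:onefiber}.
\end{proof}

From now on, $Y$ denotes a very general cubic threefold. By
Theorem~\ref{theo:EGFS} and Lemma~\ref{lemm:minimal}, $\IJ(Y)$ is not an odd
retract. We will use two of its affine charts.

The first is the complement of a smooth hyperplane section:
$$
U_1=\{f=0\}\subset\bA^4,\qquad f=f_3+f_{\le2}.
$$
Here the cubic form $f_3(x_0,\ldots,x_3)$ defines a smooth surface and
$\deg f_{\le2}\le2$. A smooth cubic surface has no odd cohomology, so
$H^3(Y\setminus U_1,\bZ)=0$.

The second is the complement $U_2$ of the tangent hyperplane section at a
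general point.

\begin{lemm}\label{lemm:tangent}
We have $H^3(Y\setminus U_2,\bZ)=0$ and
$$
U_2\simeq\{w^2=g(x_0,x_1,x_2)\}\subset\bA^4,
$$
where $g$ has total degree at most four, and degree at most two in each
variable.
\end{lemm}

\begin{proof}
Choose coordinates so that $Y$ has equation
$$
x_3v^2+2qv+c=0,
$$
where $q$ and $c$ are forms of degrees two and three in $x_0,\ldots,x_3$, and
the chosen point is $x_0=\cdots=x_3=0$. As the point is general, the conic
$\{x_3=q=0\}$ is smooth and meets $\{c=0\}$ in six distinct points. These
correspond to the six lines through the point.

The tangent section $Z=Y\cap\{x_3=0\}$ is obtained by blowing up these six
points of $\bP^2$, giving a surface $\tilde Z$, and contracting the proper
transform $E$ of the conic. Therefore $H^3(Z,\bZ)$ is the cokernel of
$H^2(\tilde Z,\bZ)\ra H^2(E,\bZ)$. It vanishes because each of the six
exceptional curves meets $E$ once.

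Make three of the six points the coordinate points of $\{x_3=0\}$. Then $q$ has
degree at most one, and $c$ degree at most two, in each of $x_0,x_1,x_2$. Set
$x_3=1$, $w=v+q$, and $g=q^2-c$.
\end{proof}

\begin{coro}\label{coro:criterion}
Let $P$ be a projective variety of dimension $r+3$. Let $\cL_1,\ldots,\cL_r$ be
linear systems of Cartier divisors whose general members intersect
transversally in a smooth Fano threefold. Suppose that some members intersect,
in an open subset $\bA^{r+3}\subset P$, in a scheme isomorphic to $U_1$ or
$U_2$. Then the intermediate Jacobian of the very general Fano threefold of
this deformation type is not an odd retract.
\end{coro}

\begin{proof}
Let $s_j$ define the special members and $s'_j$ general ones. The equations
$s_j+ts_j'=0$ define a projective family, which is smooth with Fano fibers over
a punctured Zariski neighborhood of $t=0$. The scheme $U_i$ is smooth of
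codimension $r$ in $\bA^{r+3}$, so the differentials of the $s_j$ are
independent along it. Thus the family is smooth along $U_i$. Apply
Proposition~\ref{prop:open} and Corollary~\ref{coro:onefiber}.
\end{proof}

This applies to double covers $w^2=G$ of a threefold $S$, with
$G\in\Gamma(S,L^{2})$, by taking for $P$ the projective completion of the total
space of $L$. For such a family it suffices to find a chart $\bA^3\subset S$ on
which some section of $L^2$ restricts to $g$.

\section{Conic bundles and quartic del Pezzo fibrations}
\label{sect:prym}

As in \cite[\S4]{HT}, we consider quartic del Pezzo fibrations
$\pi:\cX\ra\bP^1$ with square-free discriminant and monodromy
$W(\mathsf D_5)$. Their height is $h=\deg c_1(\omega_\pi)^3$.

\begin{theo}\label{theo:prym}
No odd multiple of the minimal class is algebraic on
\begin{enumerate}
\item $\Prym(D'\ra D)$, where $D$ is a very general plane curve of degree at
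least six and $D'\ra D$ is any connected \'etale double cover;
\item $\IJ(\cX)$, where $\cX\ra\bP^1$ is a very general quartic del Pezzo
fibration of height $h\ge14$.
\end{enumerate}
\end{theo}

\begin{proof}
Projection from a general line identifies $\IJ(Y)$ with the Prym variety of a
connected \'etale double cover $Q'\ra Q$ of a smooth plane quintic
\cite{CG,Beau77}. We first adapt Proposition~\ref{prop:open} to curves.

Let $\cL$ be a linear system on a smooth projective surface, with smooth
connected general member. Suppose that $D_0\in\cL$ has a component of
multiplicity one birational to $Q$. Let $U$ be a common open subset of $Q$ and
$D_0$, and $U'\subset Q'$ its preimage. Since
$H^1_c(U,\bZ/2)\ra H^1(Q,\bZ/2)$ is surjective, there is a class
$\eta_0\in H^1(D_0,\bZ/2)$ inducing $U'\ra U$. Put $D_0$ in a general pencil
$(D_t)$. By proper base change, any such $\eta_0$ defines \'etale double covers
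$D'_t\ra D_t$ over an \'etale neighborhood of $t=0$. They are connected because
$U'$ is.

As before, we have morphisms of mixed Hodge structures
$$
a:H^1_c(U',\bZ)\ra H^1(Q',\bZ),\qquad b:H^1_c(U',\bZ)\ra H^1(D'_t,\bZ),
$$
where the last group carries the limit structure. Both commute with the
covering involution $\sigma$ and preserve intersection forms. The map $a$ is
surjective, with kernel of weight zero. For a connected \'etale double cover,
the anti-invariant lattice equals $(1-\sigma)H^1$, and one half of the
intersection form is unimodular on it. Restrict $a$ and $b$ to
$(1-\sigma)H^1_c(U',\bZ)$. We obtain an isometric morphism from the Prym
lattice of $Q'\ra Q$ to the weight one graded piece of the limit of the Prym
lattices of $D'_t\ra D_t$. Its adjoint is a retraction, as in
Proposition~\ref{prop:open}. Hence $\Prym(D'_t\ra D_t)$ is not an odd retract
for very general $t$.

By Corollary~\ref{coro:onefiber} and Lemma~\ref{lemm:minimal}, it remains to
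carry out this construction in each relevant component of the space of covers.

For (1), let $D_0$ be the union of $Q$ and general lines. In even degree the
monodromy is transitive on the non-zero elements of $H^1(D,\bZ/2)$, so there is
only one component. In odd degree the monodromy is the orthogonal group of a
quadratic refinement $\kappa$ of the intersection form. There are then two
components, distinguished by the value of $\kappa$ \cite{Beau86}.

To reach both, let $\delta\in H^1(D_t,\bZ/2)$ be dual to the vanishing cycle of
a node of $D_0$. The node is non-separating, so $\delta\ne0$. The transvection
along $\delta$ preserves $\kappa$, which forces $\kappa(\delta)=1$. Moreover,
$\delta$ comes from a class $\delta_0$ of the dual graph of $D_0$, and this is
trivial on $U$. Thus we may use either $\eta_0$ or $\eta_0+\delta_0$ above. If
$\eta$ is the image of $\eta_0$ in $H^1(D_t,\bZ/2)$ then
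$\langle\eta,\delta\rangle=0$, and so
$$
\kappa(\eta+\delta)=\kappa(\eta)+1.
$$

For (2), we use the description in the proof of \cite[Th.~2]{HT}. The threefold
$\cX$ is birational to a conic bundle over a ruled surface. Its discriminant
$D$ is general in one of the following linear systems, and the connected
\'etale double covers of such curves form an irreducible family.
\begin{itemize}
\item If $h=4n+2$, $n\ge3$, then $D\in|5\xi+(n+3)f|$ on $\bF_1$, where $\xi$ is
the negative section and $f$ is a fiber. We take for $D_0$ the union of $n-2$
fibers and the preimage of $Q$ under the blowup of a point outside $Q$.
\item If $h=4n$, $n\ge4$, then $D$ has bidegree $(n,5)$ on $\bP^1\times\bP^1$.
The projections from two general points of $Q$ map it birationally onto a curve
of bidegree $(4,4)$. We obtain $D_0$ by adding rulings.
\end{itemize}
The intermediate Jacobian of a standard model of the conic bundle is the
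associated Prym variety \cite{Beau77,Prokhorov}. Birational invariance
completes the proof.
\end{proof}

\section{Index one Fano threefolds}
\label{sect:one}

We now prove Theorem~\ref{theo:main}. By Lemma~\ref{lemm:minimal}, we must show
in each family that the very general intermediate Jacobian is not an odd
retract. Unless stated otherwise, we do so by checking the hypothesis of
Corollary~\ref{coro:criterion}.

\subsection{$d=2$: Sextic double solids}
The polynomial $g$ has degree at most six, so it is the restriction of a sextic
form to $\bA^3\subset\bP^3$.

\subsection{$d=4$: Quartic threefolds}
Homogenizing $f$ to degree four gives the union of $Y$ and the hyperplane at
infinity. Its affine part is $U_1$.

\subsection{$d=6$: Intersections of a quadric and a cubic}
In $\bA^5\subset\bP^5$, with coordinates $x_0,\ldots,x_3,s$, the equations
$s=f=0$ define $U_1$. Homogenize them to degrees two and three.

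\subsection{$d=8$: Intersections of three quadrics}
The surface $\{f_3=0\}$ contains a line, so we may write $f_3=x_0q_0+x_1q_1$
with $q_0,q_1$ quadratic. In $\bA^6\subset\bP^6$, with coordinates
$x_0,\ldots,x_3,s_0,s_1$, the three quadratic equations
$$
s_0=q_0,\qquad s_1=q_1,\qquad x_0s_0+x_1s_1+f_{\le2}=0
$$
define a scheme isomorphic to $U_1$.

\subsection{$d=10$: Gushel--Mukai threefolds}
The general member is cut out on $\Gr(2,5)$ by two hyperplanes and a quadric. A
standard chart of $\Gr(2,5)$ is the space $\bA^6$ of $2\times3$ matrices. On it
the Pl\"ucker coordinates are the constant $1$, the six entries, and the three
maximal minors.

Every smooth cubic surface is determinantal \cite[Cor.~6.4]{BeauDet}, so
$f_3=\det M$ for a $3\times3$ matrix $M$ of linear forms. The first two rows of
$M$ define a linear map $\bA^4\ra\bA^6$. This map is injective, as otherwise
$M$ would have rank at most one at some point of $\bP^3$ and the surface would
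be singular there. Its image is therefore cut out by two Pl\"ucker hyperplanes.

Expansion along the third row expresses $f_3$ as a sum of three products of a
linear form and a maximal minor. Linear forms on $\bA^4$ are restrictions of
linear combinations of matrix entries. Hence $f=f_3+f_{\le2}$ is the
restriction of a quadratic form in the Pl\"ucker coordinates, and we obtain
$U_1$.

\subsection{$d=14$: Linear sections of $\Gr(2,6)$}
The cubic $Y$ is birational to a smooth member of this family \cite{IM}. Here
we conclude by birational invariance and Corollary~\ref{coro:onefiber}.

\section{Fano threefolds of index two}
\label{sect:two}

The case of cubics is Theorem~\ref{theo:EGFS}.

\subsection{Double Veronese cones}
Give $\bP(1,1,1,2,3)$ the coordinates $x_1,x_2,x_3,x_0,w$, in this order, and
consider the chart $x_3=1$. By Lemma~\ref{lemm:tangent}, a monomial
$x_0^ax_1^bx_2^c$ of $g$ has weighted degree
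$$
a+(a+b+c)\le2+4=6.
$$
Thus $w^2-g$ homogenizes to a weighted sextic with affine part $U_2$.

\subsection{Quartic double solids}
The polynomial $g$ is the restriction of a quartic form to
$\bA^3\subset\bP^3$.

\section{Fano threefolds of higher Picard rank}
\label{sect:higher}

The degree bounds of Lemma~\ref{lemm:tangent} handle all four conic bundle
families.

\subsection{Family 2-2}
These are double covers of $\bP^1\times\bP^2$ with branch divisor of bidegree
$(2,4)$. The polynomial $g$ has degree at most two in $x_0$ and at most four in
$(x_1,x_2)$, so it extends to a form of this bidegree.

\subsection{Family 2-6}
In the total space of $\cO_{\bP^2\times\bP^2}(1,1)$, with fiber coordinate $w$,
consider the equations
$$
w^2=G,\qquad L=\epsilon w,
$$
where $G$ and $L$ have bidegrees $(2,2)$ and $(1,1)$, and $\epsilon\in\bC$. For
$\epsilon\ne0$ they define the divisor $L^2=\epsilon^2G$ in
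$\bP^2\times\bP^2$. For $\epsilon=0$ and $L$ general they define a double cover
of the flag variety.

Use affine coordinates $(x_0,x_2)$ and $(x_1,x_2')$ on the two planes, and take
$\epsilon=0$ and $L=x_2-x_2'$. Each monomial $x_0^ax_1^bx_2^c$ of $g$ satisfies
$a,b\le2$ and $c\le(2-a)+(2-b)$. It is therefore the restriction to $\{L=0\}$
of a monomial of bidegree at most $(2,2)$. So we may choose $G$ restricting to
$g$, and we obtain $U_2$. The argument applies to both forms of the family.

\subsection{Family 2-8}
These are double covers of $\Bl_p(\bP^3)$ with anticanonical branch divisor.
Anticanonical sections correspond to quartic forms singular at $p$. The
homogenization of $g$ is singular at $p=[1,0,0,0]$, because it has degree at
most two in $x_0$. This point lies outside the chart $x_3=1$.

\subsection{Family 3-1}
These are double covers of $(\bP^1)^3$ with branch divisor of degree $(2,2,2)$,
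and $g$ has degree at most two in each variable.

\subsection{Families 2-1, 2-3, 2-5, and 2-11}
The very general member is a blowup of a very general $V_1$, $V_2$, or $V_3$.
Its intermediate Jacobian has $\IJ(V_i)$ as a direct factor, so it is not an
odd retract by \S\ref{sect:two}. This completes the proof of
Theorem~\ref{theo:main}.

\begin{proof}[Proof of Corollary~\ref{coro:main}]
Clearly (1) implies (2). Under (2) the minimal class is algebraic
\cite[Th.~4.1]{VoisinJEMS}, so the proof of Lemma~\ref{lemm:minimal}, with
$m=1$, gives (4). The integral Hodge conjecture for one-cycles holds on
products of Jacobians \cite{BdGF} and passes to direct factors, so (4) implies
(3). Under (3) the minimal class is algebraic, and Theorem~\ref{theo:main}
gives (1).
\end{proof}

\section{Special members}
\label{sect:special}

Theorem~\ref{theo:main} does not extend to all smooth members, even for
quartics.

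\begin{prop}
The minimal class is algebraic on the intermediate Jacobian of the smooth
quartic threefold
$$
X=\{x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_4+x_4^3x_0=0\}.
$$
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $61$st root of unity. The automorphism
$x_j\mapsto\zeta^{(-3)^j}x_j$ of $X$ has five fixed points, so its trace on
$H^3(X,\bZ)$ is $-1$. This lattice has rank $60$, hence is projective of rank
one over $\bZ[\zeta]$. The ring $\cO=\bZ[\zeta+\zeta^{-1}]$ acts on $J=\IJ(X)$
by symmetric endomorphisms, and so embeds in $\NS(J)$.

The class $\theta^{29}$ is algebraic, so it suffices to prove that the minimal
class is algebraic after localizing at each prime $p\le29$. Choose a finite
unramified extension $R$ of $\bZ_p$ with $\cO\otimes R=R^{30}$. The idempotents
split $H^1(J,R)$ into thirty orthogonal planes. They give a decomposition
$\theta=\sum\theta_j$ in $\NS(J)\otimes R$ with $\theta_j^2=0$. Thus
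$$
\frac{\theta^{29}}{29!}=\sum_j\prod_{k\ne j}\theta_k
$$
is an $R$-linear combination of algebraic classes. We conclude by faithful
flatness of $R$ over $\bZ_{(p)}$.
\end{proof}

Special conic bundles can even have an integral decomposition of the diagonal.
The next construction uses dihedral monodromy, as do the stably rational
examples of \cite{BCTSS}. For $n\ge3$ odd, let $D_n$ be the Dickson polynomial,
defined by $D_n(\alpha+\beta,\alpha\beta)=\alpha^n+\beta^n$.

\begin{prop}
For a general binary form $c$ of degree $n$, the equation
$$
xu^2+zuv+yv^2=\bigl(D_n(z,xy)-c(x,y)\bigr)w^2
$$
defines a smooth standard conic bundle $X\ra\bP^2_{[x,y,z]}$ with nodal
discriminant of degree $n+2$. It has an integral decomposition of the diagonal,
and hence an algebraic minimal class.
\end{prop}

\begin{proof}
The curves $D_n(z,xy)=c(x,y)$ have no base points as $c$ varies. So the general
one is smooth and transverse to the conic $z^2=4xy$. Locally on $\bP^2$, the
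equation of $X$ has the form $u^2+av^2+bw^2=0$, where $a$ and $b$ define these
two curves. Thus $X$ is smooth. The double covers of the two curves ramify at
the nodes, so they are irreducible and $X$ is standard.

Put $t=x/y$ and $K=\bC(t)$. Let $S$ be a smooth projective model of the generic
fiber of $t:X\dashrightarrow\bP^1$. Let $\alpha,\beta$ be the roots of
$T^2-zT+t$. Then $S$ is birational to
$$
(v+\alpha u)(v+\beta u)=D_n(z,t)-c(t,1).
$$
This conic over $K(z)$ splits over $K(\alpha)$, so $S$ has a unirational
parametrization of degree two over $K$.

Now adjoin to $K$ a root $z_0$ of $D_n(z_0,t)=c(t,1)$. Comparing roots of monic
polynomials gives
$$
D_n(z_0,t)-D_n(z,t)=\prod_{\omega^n=1}(z_0-\omega\alpha-\omega^{-1}\beta).
$$
The factor with $\omega=1$ is $z_0-z$. The remaining factors form conjugate
pairs, so their product is a norm. Hence $S_{K(z_0)}$ is birational to
$v^2+zuv+tu^2=z-z_0$. This surface is rational, as its equation is linear in
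$z$.

For every field extension $L/K$, the Chow group of zero-cycles of degree zero
on $S_L$ is therefore killed both by $2$ and by $n$. So it vanishes. By Tsen's
theorem $S$ has a $K$-point, which corresponds to a rational curve in a smooth
model $\tilde X\ra\bP^1$ of $X$. Take $L=\bC(X)$. The generic point of
$\tilde X$ is then rationally equivalent on $\tilde X_L$ to a point of this
curve, and hence to a constant point. This gives the decomposition of the
diagonal.
\end{proof}

We do not know whether the quartic above, or these conic bundles for $n\ge5$,
are stably rational.

\end{document}
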